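\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools,enumitem,hyperref}
\usepackage[width=16cm]{geometry}

\newcommand{\el}{\mathrm{el}}\newcommand{\vi}{\mathrm{vi}}
\newcommand{\eq}{\mathrm{eq}}\newcommand{\ext}{\mathrm{ext}}
\newcommand{\R}{\mathbb{R}}\newcommand{\A}{\mathbb{A}}\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}\newcommand{\M}{\mathbb{M}}\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calM}{\mathcal{M}}\newcommand{\calE}{\mathcal{E}}\newcommand{\calH}{\mathcal{H}}
\newcommand{\calW}{\mathcal{W}}\newcommand{\calF}{\mathcal{F}}\newcommand{\calL}{\mathcal{L}}
\newcommand{\calG}{\mathcal{G}}\newcommand{\calB}{\mathcal{B}}
\newcommand{\scrH}{\mathscr{H}}\newcommand{\mfh}{\mathfrak{h}}\newcommand{\mfr}{\mathfrak{r}}
\newcommand{\eps}{\varepsilon}\newcommand{\pl}{\partial}\newcommand{\rmD}{\mathrm{D}}
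\newcommand{\DIV}{\operatorname{div}}\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\mathrm{id}}\newcommand{\GL}{\mathrm{GL}}\newcommand{\Err}{\mathrm{Err}}
\newcommand{\dd}{\,\mathrm{d}}\newcommand{\dx}{\dd x}\newcommand{\dt}{\dd t}
\newcommand{\ds}{\dd s}\newcommand{\dS}{\dd S}
\newcommand{\wt}{\widetilde}\newcommand{\tdots}{\,\vdots\,}
\newcommand{\wto}{\rightharpoonup}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}
\numberwithin{equation}{section}

\title{Optimal rates in the linearization of finite-strain\\ poro-visco-elasticity with degenerate mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}

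\begin{document}
\maketitle

\begin{abstract}
We study a quasistatic Kelvin--Voigt model for second-grade poro-visco-elastic solids whose mobility behaves like $c^m$ in the concentration $c$, under loads of size $\eps$. For every $m>0$, and for permeable as well as impermeable boundaries, all weak solutions are shown to satisfy the energy-dissipation balance. After rescaling they converge to the solution of the linear Biot system, strongly if the initial data are well prepared. If the limit is regular and the hyperstress potential has growth $p$, the error in displacement and concentration is $O(\eps^{\min\{1,\,3(p-2)/4\}})$, and this exponent is optimal.
\end{abstract}

\section{Introduction}

Gels, tissues and other swelling solids are described by finite elasticity coupled to diffusion, see e.g.~\cite{CA}, whereas under small loads one uses the linear theory going back to Biot \cite{Biot}. This paper determines the size of the error made in this replacement.

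On a reference configuration $\Omega\subset\R^d$ and a time interval $(0,T)$, the deformation $\chi$ and the concentration $c\geq0$ solve
\begin{subequations}\label{FS}
\begin{align}
-\DIV\big(\sigma_\el(\nabla\chi,c)+\sigma_\vi(\nabla\chi,\nabla\dot\chi,c)-\DIV\mfh(\rmD^2\chi)\big)&=f,\\
\dot c-\DIV\big(\calM(\nabla\chi,c)\nabla\mu\big)&=0.
\end{align}
\end{subequations}
A free energy $\Phi(F,c)$ determines the elastic stress $\sigma_\el=\pl_F\Phi$ and the chemical potential $\mu=\pl_c\Phi$. The viscous stress $\sigma_\vi$ is frame indifferent, and the hyperstress $\mfh$ is the derivative of a convex potential with $p$-growth. The mobility $\calM(F,c)\sim c^m$ degenerates at $c=0$. For $f=\eps f_*$, the ansatz $\chi=\id+\eps u_\eps$, $c=c_\eq+\eps\rho_\eps$ leads formally to
\begin{subequations}\label{SS}
\begin{align}
-\DIV\big(\C e(u)+\K\rho+\D e(\dot u)\big)&=f_*,\\
\dot\rho-\DIV(\M\nabla\mu_*)&=0,\qquad \mu_*=\K:e(u)+\LL\rho,
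\end{align}
\end{subequations}
where $e(u)$ is the symmetrized gradient.

Weak solutions of \eqref{FS} were constructed by van Oosterhout and Liero \cite{vOL}. The passage to \eqref{SS} is due to van Oosterhout \cite[Thm.~2.9]{vO}, whose work is our starting point. That theorem gives weak convergence for an impermeable boundary. Its proof rests on an $L^\infty$-bound for $c$ and requires several inequalities between $m$ and the growth exponents of $\Phi$. For the Biot energy, these force $m<2$.

Related linearization results are \cite{DNP} for static elasticity, \cite{FK} for visco-elasticity, \cite{BFK,BFKM} for thermo-visco-elasticity, and the recent paper \cite{BKK}, which includes inertia. They are based on compactness and, to our knowledge, give no rate for the solutions. A rate for a vanishing strain-gradient term, in a different two-dimensional model and without linearization, is proved in \cite{AST}.

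We improve \cite[Thm.~2.9]{vO} in three ways.
\begin{itemize}
\item The limit passage holds for all $m>0$, for Robin boundary conditions, and for initial concentrations that may be unbounded or vanish. For well-prepared data the convergence is strong (Theorem \ref{Th:Limit}).
\item For regular limits,
\[
\norm{u_\eps-u}_{C([0,T];H^1(\Omega))}+\norm{\rho_\eps-\rho}_{L^2((0,T)\times\Omega)}\leq C\eps^{\min\{1,\frac34(p-2)\}}
\]
(Theorem \ref{Th:Rate}). The exponent cannot be improved for any admissible $p$ (Theorem \ref{Th:Opt}).
\item A concentration that starts uniformly close to $c_\eq$ stays so (Theorem \ref{Th:Bounds}). For small data this gives the positive lower bound that is sketched in \cite[Rem.~3.1]{vO} under the hypothesis $\rmD^2\chi\in L^\infty$. It also gives existence of solutions for all $m>0$.
\end{itemize}
The estimates apply to every weak solution, however it is constructed, because every weak solution satisfies the energy-dissipation balance (Theorem \ref{Th:EDB}).

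We use the relative energy method of Dafermos \cite{Daf} and the splitting into an essential and a residual set familiar from \cite{FN}. The degeneracy is handled by truncating the chemical potential. The relative energy alone gives the exponent $\min\{1,\frac12(p-2)\}$. The optimal exponent needs a second estimate in weaker norms and a lower bound for the hyperstress energy (Lemma \ref{Lem:Hyper}).

Section \ref{Sec:Setting} contains the assumptions and the results. Section \ref{Sec:FS} treats the finite-strain system, Section \ref{Sec:Limit} the limit passage, and Section \ref{Sec:Rates} the rates and their optimality. Two elementary lemmas are proved in the Appendix.

\section{Mathematical setting and main results}\label{Sec:Setting}

\subsection{Notation}
Let $\Omega$ be a bounded Lipschitz domain, $\Gamma_D\subset\pl\Omega$ a set of positive surface measure, and $\Gamma_N:=\pl\Omega\setminus\Gamma_D$. We put $\Omega_T:=(0,T)\times\Omega$ and $\Sigma_T:=(0,T)\times\pl\Omega$. Function spaces are over $\Omega$ unless indicated otherwise, and $\norm{\cdot}$ is the $L^2(\Omega)$-norm. The space $W^{2,p}_0$ consists of the vector fields in $W^{2,p}$ that vanish on $\Gamma_D$, and $V$ is its closure in $H^1$. For sufficiently regular $\Gamma_D$, this is the space of all $H^1$-fields vanishing on $\Gamma_D$. Korn's inequality holds on $V$ in any case. Finally, $\mathsf T_k$ denotes truncation to $[-k,k]$.

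\subsection{Finite-strain poro-visco-elasticity}
We supplement \eqref{FS} with $\chi=\id$ on $\Gamma_D$, a traction $g$ on $\Gamma_N$, the conditions
\[
\mfh(\rmD^2\chi):(\vec n\otimes\vec n)=0,\qquad \calM\nabla\mu\cdot\vec n+\kappa(\mu-\mu_\ext)=0\qquad\text{on }\pl\Omega,
\]
and initial values $(\chi_0,c_0)$. The forces enter through $\ip{\ell,\phi}:=\int_\Omega f\cdot\phi\dx+\int_{\Gamma_N}g\cdot\phi\dS$. In \ref{A2} and \ref{A3} below, the constants are locally uniform in $F\in\GL^+(d)$.

\begin{enumerate}[label=\textbf{(A\arabic*)}]
\item\label{A1} $\mfh=\pl_G\scrH$, where $\scrH\in C^1$ is convex and frame indifferent with $\scrH(0)=0$. For some $p>d$, $p\geq3$, we have $\scrH(G)\geq C^{-1}\abs G^p$ and $\abs{\mfh(G)}\leq C\abs G^{p-1}$.
\item\label{A2} $\calM$ is continuous and symmetric, and $C^{-1}c^mI\leq\calM(F,c)\leq Cc^mI$ for some $m>0$.
\item\label{A3} $\Phi$ is frame indifferent and $C^2$ on $\GL^+(d)\times(0,\infty)$, and $\Phi$, $\pl_F\Phi$ are continuous up to $c=0$. For some $r\geq-1$ and $-1<\alpha\leq1+r$,
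\[
C^{-1}(c^{-1}+c^r)\leq\pl^2_{cc}\Phi\leq C(c^{-1}+c^r),\qquad
\abs{\pl^2_{Fc}\Phi}\leq\begin{cases}Cc^{-m/2},&c\leq1,\\ Cc^\alpha,&c\geq1.\end{cases}
\]
\item\label{A4} $\sigma_\vi=\pl_{\dot F}\zeta$ with $\zeta=\frac12\dot{\mathscr C}:\wt\D(F^\top F,c)\dot{\mathscr C}$ and $\dot{\mathscr C}=\dot F^\top F+F^\top\dot F$. The tensor $\wt\D$ is continuous, bounded and uniformly positive definite. We write $\sigma_\vi=\A(F,c)\dot F$.
\item\label{A5} $\ell\in L^2(0,T;V^*)$, $0\leq\kappa\in L^\infty(\pl\Omega)$ and $\mu_\ext\in L^\infty(\Sigma_T)$. Moreover, $\chi_0-\id\in W^{2,p}_0$, $0\leq c_0\in L^1$ and $\Phi(\nabla\chi_0,c_0)\in L^1$.
\end{enumerate}

By \ref{A3}, $\abs{\pl_F\Phi}\leq C(1+c^{1+\alpha})$, and $\pl_c\Phi(F,\cdot)$ is an increasing bijection from $(0,\infty)$ onto $\R$. Its inverse $\hat c(F,\nu)$ is $C^1$ in $(F,\nu)$.

\begin{Ex}[Biot model]\label{Ex:Biot}
Let $M_B,\beta,k,c_\eq>0$ and let $\Phi_\el\in C^2$ be frame indifferent. Then
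\[
\Phi(F,c)=\Phi_\el(F)+\tfrac12M_B\big(c-c_\eq-\beta(\det F-1)\big)^2+k\big(c\log\tfrac c{c_\eq}-c+c_\eq\big)
\]
satisfies \ref{A3} with $r=\alpha=0$ for every $m>0$.
\end{Ex}

\begin{Def}[Weak solution]\label{Def:Weak}
A pair $(\chi,c)$ with initial value $(\chi_0,c_0)$ is a weak solution if
\begin{gather*}
\chi-\id\in L^\infty(0,T;W^{2,p}_0)\cap H^1(0,T;V),\qquad\inf\det\nabla\chi>0,\qquad 0\leq c\in C_w([0,T];L^1),\\
c^{m/2},\,c^{m/2+1+r}\in L^2(0,T;H^1),\qquad c^{1+\alpha}\in L^2(\Omega_T),\qquad\sqrt\kappa\,\mu\in L^2(\Sigma_T),
\end{gather*}
and if, with $J:=\calM(\nabla\chi,c)\nabla\mu$,
\begin{subequations}\label{Weak}
\begin{gather}
\int_\Omega(\sigma_\el+\sigma_\vi):\nabla\phi+\mfh(\rmD^2\chi)\tdots\rmD^2\phi\dx=\ip{\ell,\phi},\label{Weak1}\\
\Big[\int_\Omega c\psi\dx\Big]_0^t=\int_0^t\Big(\int_\Omega c\dot\psi-J\cdot\nabla\psi\dx-\int_{\pl\Omega}\kappa(\mu-\mu_\ext)\psi\dS\Big)\ds.\label{Weak2}
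\end{gather}
\end{subequations}
Here \eqref{Weak1} holds for a.e.\ $t$ and all $\phi\in W_0^{2,p}$, and \eqref{Weak2} for all $t$ and all $\psi\in W^{1,\infty}(\Omega_T)$.
\end{Def}

Note that $\nabla\chi$ is continuous on $\overline{\Omega_T}$. We set $\mu=\pl_c\Phi(\nabla\chi,c)\in[-\infty,\infty)$, using the trace of $c^{m/2}$ on $\Sigma_T$. The symbol $\nabla\mu$ stands for $\pl^2_{Fc}\Phi\,\rmD^2\chi+\pl^2_{cc}\Phi\,\nabla c$ on $\{c>0\}$ and for $0$ elsewhere. Since $H^1\subset L^{2p/(p-2)}$,
\begin{equation}\label{FiniteDiss}
c^{m/2}\abs{\nabla\mu}\leq C\big((1+c^{m/2+1+r})\abs{\rmD^2\chi}+\abs{\nabla c^{m/2}}+\abs{\nabla c^{m/2+1+r}}\big)\in L^2(\Omega_T).
\end{equation}
Moreover, $\mathsf T_k\mu$ is a Lipschitz function of $(\nabla\chi,c^{m/2})$. It therefore belongs to $L^2(0,T;H^1)$, with gradient $1_{\{\abs\mu<k\}}\nabla\mu$.

\begin{Rem}\label{Rem:Comp}
Cases I and II of \cite{vO} correspond to $r=-1$ and $r>-1$, and in both the growth conditions assumed there imply those in \ref{A3}. We make explicit the normalization $\scrH(0)=0$, the continuity of $\wt\D$, and the continuity of $\pl_F\Phi$ at $c=0$. The last follows from the bound $\abs{\pl^2_{Fc}\Phi}\leq Cc^\alpha$ of \cite{vO}, except at the endpoint $\alpha=-1$.

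The requirement $c^{1+\alpha}\in L^2(\Omega_T)$ makes the stress square integrable. It is redundant if $\alpha\leq\frac m2+r$, as in Example \ref{Ex:Biot}. It is also redundant under the hypotheses of \cite{vO}, where $c$ is bounded by \cite[Thm.~2.5]{vO}.
\end{Rem}

\begin{Th}[Energy-dissipation balance]\label{Th:EDB}
Assume \ref{A1}--\ref{A5}. For every weak solution, the energy $E(t):=\int_\Omega\Phi(\nabla\chi,c)+\scrH(\rmD^2\chi)\dx$ is absolutely continuous on $[0,T]$, and
\[
\dot E+\int_\Omega\sigma_\vi:\nabla\dot\chi+J\cdot\nabla\mu\dx+\int_{\pl\Omega}\kappa(\mu-\mu_\ext)\mu\dS=\ip{\ell,\dot\chi}.
\]
\end{Th}

\begin{Th}[Two-sided bounds]\label{Th:Bounds}
Assume \ref{A1}--\ref{A5} and let $\pl_c\Phi(I,c_\eq)=0$. There are $N_0,C>0$, depending only on $\Omega$, $T$, $\Phi$ and $\calM$, such that every weak solution with
\[
N:=\norm{c_0-c_\eq}_{L^\infty}+\norm{\mu_\ext}_{L^\infty(\Sigma_T)}+\norm{\chi-\id}_{L^\infty(0,T;W^{2,p})}\leq N_0
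\]
satisfies $\norm{c-c_\eq}_{L^\infty(\Omega_T)}\leq CN$.
\end{Th}

\subsection{Passage to small-strain poro-visco-elasticity}
For $z\in\R^{d\times d}\times\R$ we set $\Phi_\eps(z):=\eps^{-2}\Phi((I,c_\eq)+\eps z)$, and
\[
\calH_\eps(u):=\frac1{\eps^2}\int_\Omega\scrH(\eps\rmD^2u)\dx,\qquad\calE_\eps(u,\rho):=\int_\Omega\Phi_\eps(\nabla u,\rho)\dx+\calH_\eps(u),\qquad\delta:=\eps^{p-2}.
\]
From now on \ref{A1}--\ref{A5} are in force. The further assumptions are as follows; \ref{L4} is needed only for the rates.
\begin{enumerate}[label=\textbf{(L\arabic*)}]
\item\label{L1} $c_\eq>0$, $\Phi(I,c_\eq)=0$ and $\rmD\Phi(I,c_\eq)=0$.
\item\label{L2} $\ell=\eps\ell_*$ and $\mu_\ext=\eps\mu_e$, where $\ell_*$, $\mu_e$ and $\kappa$ do not depend on $\eps$.
\item\label{L3} The initial values are $(\id+\eps u_{0,\eps},c_\eq+\eps\rho_{0,\eps})$, where $u_{0,\eps}\wto u_0$ in $V$ and $\rho_{0,\eps}\wto\rho_0$ in $L^1$, with $\rho_0\in L^2$. Both $\calE_\eps(u_{0,\eps},\rho_{0,\eps})$ and $\calH_\eps(u_{0,\eps})$ are bounded from above.
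\item\label{L4} $\rmD^2\Phi$, $\calM$ and $\A$ are Lipschitz near $(I,c_\eq)$.
\end{enumerate}
We do not assume $\Phi\geq C^{-1}\dist^2(F,\mathrm{SO}(d))$. Given weak solutions $(\chi_\eps,c_\eps)$, we write
\[
u_\eps:=\frac{\chi_\eps-\id}\eps,\quad\rho_\eps:=\frac{c_\eps-c_\eq}\eps,\quad z_\eps:=(\nabla u_\eps,\rho_\eps),\quad(S_\eps,\mu_\eps):=\rmD\Phi_\eps(z_\eps),\quad\bar\mu_\eps:=\mathsf T_{1/\eps}\mu_\eps.
\]
Thus $S_\eps$ and $\mu_\eps$ are the rescaled stress and chemical potential. The values of $\calM$ and $\A$ at $(\nabla\chi_\eps,c_\eps)$ are called $\calM_\eps$ and $\A_\eps$, and $j_\eps:=\calM_\eps\nabla\mu_\eps$.

Let $\Q$, $\M$ and $\D$ be the values of $\rmD^2\Phi$, $\calM$ and $\A$ at $(I,c_\eq)$, and write
\[
\Q(U,\rho)=(\C U+\K\rho,\ \K:U+\LL\rho).
\]
By frame indifference, $\C$, $\K$ and $\D$ vanish on skew matrices, so we may write $\nabla u$ for $e(u)$.

\begin{Def}[Weak solution of the linearized equations]
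A weak solution of \eqref{SS} is a pair $u\in H^1(0,T;V)$, $\rho\in C([0,T];L^2)\cap H^1(0,T;(H^1)^*)$ with initial value $(u_0,\rho_0)$ such that $\mu_*:=\K:\nabla u+\LL\rho\in L^2(0,T;H^1)$ and, for a.e.\ $t$ and all $\phi\in V$, $\psi\in H^1$,
\begin{subequations}\label{Lin}
\begin{gather}
\int_\Omega(\C\nabla u+\K\rho+\D\nabla\dot u):\nabla\phi\dx-\ip{\ell_*,\phi}=0,\label{Lin1}\\
\ip{\dot\rho,\psi}+\int_\Omega\M\nabla\mu_*\cdot\nabla\psi\dx+\int_{\pl\Omega}\kappa(\mu_*-\mu_e)\psi\dS=0.\label{Lin2}
\end{gather}
\end{subequations}
It is \emph{regular} if $u\in W^{1,\infty}(0,T;W^{2,p}_0)\cap L^\infty(0,T;W^{4,p})$ and $\mu_*\in W^{1,\infty}(\Omega_T)$.
\end{Def}

There is exactly one weak solution. Indeed, by Korn's inequality \eqref{Lin1} expresses $\dot u\in V$ as a bounded linear function of $(u,\mu_*,\ell_*)\in V\times L^2\times V^*$. Equation \eqref{Lin2} is the Robin problem for $\dot\mu_*-\LL\DIV(\M\nabla\mu_*)=\K:\nabla\dot u$. The resulting system for $(u,\mu_*)$ satisfies G{\aa}rding's inequality on $V\times H^1\subset V\times L^2$, so Lions' theorem \cite[Ch.~3]{LM} applies.

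\subsubsection*{Heuristic derivation of the rate}
The quadratic terms of the constitutive laws perturb \eqref{SS} by $O(\eps)$. The hyperstress is of size $\delta$, but it imposes a boundary condition on $\rmD^2u_\eps$ that $u$ violates in general. As in linear singular perturbation theory \cite{Lions}, one expects a boundary layer of width $h=\delta^{1/2}$ in which $\nabla u$ is corrected by $O(h)$. This correction has $L^2$-norm $h^{3/2}=\delta^{3/4}$.

\subsubsection*{Statement of main results}
With $q:=\min\{2,2+r\}$, we measure the error by
\begin{multline*}
\Err_\eps(u,\rho):=\norm{u_\eps-u}_{H^1(0,T;V)}+\sup_t\norm{\rho_\eps-\rho}_{L^q}+\norm{\bar\mu_\eps-\mu_*}_{L^2(0,T;H^1)}\\
+\norm{j_\eps-\M\nabla\mu_*}_{L^1(\Omega_T)}+\sup_t\calH_\eps(u_\eps)^{1/2}.
\end{multline*}

\begin{Th}[Passage to linear poro-visco-elasticity]\label{Th:Limit}
Assume \ref{L1}--\ref{L3} and let $(u,\rho)$ solve \eqref{Lin}. Every family of weak solutions $(\chi_\eps,c_\eps)$ has the following properties as $\eps\to0$.
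\begin{enumerate}[label=(\roman*)]
\item $u_\eps\wto u$ in $H^1(0,T;V)$, $\rho_\eps(t)\wto\rho(t)$ in $L^q$ for all $t$, and $j_\eps\wto\M\nabla\mu_*$ in $L^1(\Omega_T)$.
\item If $u_{0,\eps}\to u_0$ in $V$ and $\calE_\eps(u_{0,\eps},\rho_{0,\eps})\to\frac12\int_\Omega\Q z_0\cdot z_0\dx$, where $z_0:=(\nabla u_0,\rho_0)$, then $\Err_\eps(u,\rho)\to0$.
\item If $c_\eps$ is bounded in $L^\infty(\Omega_T)$, then $L^q$ and $L^1$ can be replaced by $L^2$ in (i) and (ii). Moreover, $\dot\rho_\eps\to\dot\rho$ in $L^2(0,T;(H^1)^*)$, weakly in (i) and strongly in (ii).
\item If $\eps\norm{\rho_{0,\eps}}_{L^\infty}\to0$, then $c_\eps\to c_\eq$ in $L^\infty(\Omega_T)$, and $\bar\mu_\eps=\mu_\eps$ for small $\eps$.
\end{enumerate}
Under the condition in (iv), weak solutions exist for all small $\eps$, provided the force densities $f_*$, $g_*$ are Lipschitz in time with values in $L^2$.
\end{Th}

For $\kappa\equiv0$, parts (i) and (iii) contain the convergences of \cite[Thm.~2.9]{vO}. The conditions in (ii) and (iv) hold, for instance, for $\eps$-independent data $(u_0,\rho_0)\in W^{2,p}_0\times L^\infty$.

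\begin{Th}[Rates]\label{Th:Rate}
Assume \ref{L1}--\ref{L4}. Let $(u,\rho)$ be regular and $(u_{0,\eps},\rho_{0,\eps})=(u_0,\rho_0)$. For small $\eps$, every weak solution satisfies
\begin{align}
\Err_\eps(u,\rho)&\leq C\eps^{\min\{1,\frac12(p-2)\}},\label{Rate1}\\
\norm{u_\eps-u}_{C([0,T];V)}+\norm{\rho_\eps-\rho}_{L^2(\Omega_T)}&\leq C\eps^{\min\{1,\frac34(p-2)\}}.\label{Rate2}
\end{align}
In \eqref{Rate1}, $L^q$ and $L^1$ can be replaced by $L^2$.
\end{Th}

\begin{Th}[Optimality]\label{Th:Opt}
Assume \ref{L1}, \ref{L4} and one of the following conditions.
\begin{enumerate}[label=(\roman*)]
\item $p<\frac{10}3$, and $\pl\Omega$ is smooth near one of its points.
\item $p\geq\frac{10}3$, $\Phi$ is $C^3$ near $(I,c_\eq)$, and $Ye_1\neq0$, where
\[
Y:=\rmD^2(\pl_F\Phi)(I,c_\eq)[z_1,z_1],\qquad z_1:=(e_1\otimes e_1,-\K_{11}/\LL).
\]
\end{enumerate}
Then there are smooth time-independent data with a regular solution $(u,\rho)$ such that, for every family of weak solutions as in Theorem \ref{Th:Rate}, the left-hand side of \eqref{Rate2} is at least $C^{-1}\eps^{\min\{1,\frac34(p-2)\}}$ for small $\eps$.
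\end{Th}

\begin{Rem}
(i) In Example \ref{Ex:Biot} we have $Y_{11}=\frac{\mathrm d^3}{\mathrm ds^3}\Phi_\el(I+se_1\otimes e_1)|_{s=0}$. This equals $3$ if $\Phi_\el=\frac18\abs{F^\top F-I}^2$ near $I$.

(ii) For $p\geq4$, all terms of $\Err_\eps$ are $O(\eps)$. For $p<4$ and $\rmD^2u_0\neq0$, the last term of $\Err_\eps$ has exactly the order in \eqref{Rate1}. We leave open whether the other terms then obey the better bound \eqref{Rate2}.

(iii) The condition $p\geq3$ is used only for existence. Everywhere else $p>\max\{d,2\}$ suffices.
\end{Rem}

\section{Energy balance and bounds for finite-strain solutions}\label{Sec:FS}

Fix a weak solution and put $F:=\nabla\chi$ and $a:=1+c^{m/2}\in L^2(0,T;H^1)$. By \eqref{FiniteDiss}, $J/a\in L^2(\Omega_T)$. The flux $J$ itself is not known to be square integrable, so the chain rule of Alt and Luckhaus \cite{AL} does not apply directly. We obtain a substitute by regularizing the dual variable.

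\begin{Lemma}[Chain rule]\label{Lem:Chain}
Let $\Psi\in C^1(\GL^+(d)\times[\nu_-,\nu_+])$ be strongly convex in its last variable, locally uniformly in the first. Let
\[
\Psi^*(F,c):=\max_{\nu_-\leq\nu\leq\nu_+}\big(c\nu-\Psi(F,\nu)\big),
\]
and let $y(t,x)$ be the maximizer at $(F(t,x),c(t,x))$. Suppose that $y\in L^2(0,T;H^1)$ and $a\nabla y\in L^2(\Omega_T)$. Then, for all $t$,
\[
\Big[\int_\Omega\Psi^*(F,c)\dx\Big]_0^t=\int_0^t\calL(s,y(s))\ds,
\]
where, with the coefficients evaluated at time $s$,
\[
\calL(s,\psi):=-\int_\Omega J\cdot\nabla\psi+\pl_F\Psi(F,\psi):\dot F\dx-\int_{\pl\Omega}\kappa(\mu-\mu_\ext)\psi\dS.
\]
\end{Lemma}

\begin{proof}
Call $\psi\in H^1$ \emph{admissible} if $\nu_-\leq\psi\leq\nu_+$, and set $\calF(t,\psi):=\int_\Omega c(t)\psi-\Psi(F(t),\psi)\dx$. There is $\gamma\in L^2(0,T)$ such that, for admissible $\psi$,
\begin{equation}\label{Lbound}
\abs{\calL(s,\psi)}\leq\gamma(s)\big(1+\norm{a(s)\nabla\psi}\big).
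\end{equation}
For a.e.\ $s$ and admissible $\psi_n$ we also have
\begin{equation}\label{Lcont}
\psi_n\to\psi\text{ in }L^2,\quad\sup_n\norm{a(s)\nabla\psi_n}<\infty\quad\Longrightarrow\quad\calL(s,\psi_n)\to\calL(s,\psi),
\end{equation}
because in this situation $\psi_n\wto\psi$ in $H^1$ and $a(s)\nabla\psi_n\wto a(s)\nabla\psi$ in $L^2$.

\emph{Step 1.} By \eqref{Weak2}, every admissible Lipschitz function satisfies
\begin{equation}\label{Fdiff}
\calF(t_2,\psi)-\calF(t_1,\psi)=\int_{t_1}^{t_2}\calL(s,\psi)\ds.
\end{equation}
By Lemma \ref{Lem:App1}, \eqref{Lbound}, \eqref{Lcont} and dominated convergence, this extends to all admissible $\psi$ for which there is a $K$ with
\begin{equation}\label{Mult}
\norm{b\nabla\psi}\leq K\norm b_{H^1}\qquad\text{for all }b\in H^1.
\end{equation}

\emph{Step 2.} For $\tau>0$, let $P_\tau(t)$ be the maximum of $\calF(t,\psi)-\frac\tau2\norm{\nabla\psi}^2$ over admissible $\psi$. The functional is continuous and strongly concave in $H^1$, so it has a unique maximizer $\psi=\psi_\tau(t)$.

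Let $\varphi$ be admissible and $b\in H^1\cap L^\infty$. Then $\psi+sb^2(\varphi-\psi)$ is admissible for small $s>0$, and differentiation at $s=0$ gives
\[
\norm{b\nabla\psi}^2\leq\norm{b\nabla\psi}\big(\norm{b\nabla\varphi}+2(\nu_+-\nu_-)\norm{\nabla b}\big)-\frac1\tau\int_\Omega b^2\big(c-\pl_\nu\Psi(F,\psi)\big)(\varphi-\psi)\dx.
\]
For $\varphi=\nu_+$, the integrand is at least $-Cb^2$, since $c\geq0$. For $\varphi=y(t)$, it is nonnegative, since $y$ maximizes a concave function pointwise. The resulting bounds extend to all $b\in H^1$ by truncation. Hence $\psi_\tau(t)$ satisfies \eqref{Mult} with $K=K(\tau)$ independent of $t$, and
\begin{equation}\label{Unif}
\norm{a(t)\nabla\psi_\tau(t)}\leq\norm{a(t)\nabla y(t)}+2(\nu_+-\nu_-)\norm{\nabla a(t)}\qquad\text{for a.e.\ }t.
\end{equation}

\emph{Step 3.} Maximality, strong concavity and \eqref{Fdiff} give, for $t_1<t_2$,
\[
\int_{t_1}^{t_2}\calL(s,\psi_\tau(t_1))\ds+C_\tau^{-1}\norm{\psi_\tau(t_2)-\psi_\tau(t_1)}^2\leq P_\tau(t_2)-P_\tau(t_1)\leq\int_{t_1}^{t_2}\calL(s,\psi_\tau(t_2))\ds.
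\]
Both integrands are dominated by $\gamma(1+K\norm a_{H^1})\in L^1(0,T)$. Thus $\psi_\tau\in C([0,T];L^2)$. We sum over partitions of vanishing mesh and use \eqref{Lcont} to get
\begin{equation}\label{Ptau}
P_\tau(t)-P_\tau(0)=\int_0^t\calL(s,\psi_\tau(s))\ds.
\end{equation}

\emph{Step 4.} For each $t$, $y(t)$ is an a.e.\ limit of admissible functions. Therefore $P_\tau(t)\to\calF(t,y(t))=\int_\Omega\Psi^*(F(t),c(t))\dx$ as $\tau\to0$. By strong concavity,
\[
\norm{\psi_\tau(t)-y(t)}^2\leq C\big(\calF(t,y(t))-P_\tau(t)\big)\to0.
\]
Now \eqref{Lbound}, \eqref{Lcont} and \eqref{Unif} allow us to pass to the limit in \eqref{Ptau}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:EDB}]
We apply Lemma \ref{Lem:Chain} to $\Psi(F,\nu)=\sup_{c\geq0}(c\nu-\Phi(F,c))$ on $[-k,k]$. Here $\pl_\nu\Psi=\hat c$, $\pl_F\Psi=-\pl_F\Phi(F,\hat c)$ and $y=\mathsf T_k\mu$.

As $k\to\infty$, $\Psi^*$ increases to $\Phi$. The value $\hat c(F,\mathsf T_k\mu)$ lies between $\hat c(F,0)$ and $c$, and tends to $c$. Hence $-\pl_F\Psi(F,y)\to\sigma_\el$ a.e., with majorant $C(1+c^{1+\alpha})\in L^2(\Omega_T)$. Using also \eqref{FiniteDiss} and $\sqrt\kappa\mu\in L^2(\Sigma_T)$, we obtain
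\[
\Big[\int_\Omega\Phi(F,c)\dx\Big]_0^t=\int_0^t\Big(\int_\Omega\sigma_\el:\dot F-J\cdot\nabla\mu\dx-\int_{\pl\Omega}\kappa(\mu-\mu_\ext)\mu\dS\Big)\ds.
\]

The functional $\int_\Omega\scrH(\rmD^2\cdot)\dx$, extended by $+\infty$ to $V\setminus W^{2,p}_0$, is convex and lower semicontinuous on $V$. By \eqref{Weak1}, it has a subgradient in $L^2(0,T;V^*)$ along the curve $\chi-\id\in H^1(0,T;V)$. By the chain rule for convex functionals \cite[Lemme~3.3]{Brezis}, it is therefore absolutely continuous along this curve, with derivative
\[
\ip{\ell,\dot\chi}-\int_\Omega(\sigma_\el+\sigma_\vi):\dot F\dx.
\]
Adding the two identities proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Bounds}]
We use De Giorgi's method, cf.~\cite[Ch.~II]{LSU}, but only on levels where the equation is uniformly parabolic. We have $\abs{F-I}\leq CN$, and $\hat c\in C^1$. Hence there is $C_0$ such that, for small $N$, the level $k_0:=c_\eq+C_0N$ dominates both $c_0$ and $\hat c(F,\mu_\ext)$.

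For $k_0\leq k<2c_\eq$, apply Lemma \ref{Lem:Chain} to $\Psi(\nu)=k\nu+\frac12\nu^2$ on $[0,2c_\eq-k]$. Then
\[
y=y_k:=(\min\{c,2c_\eq\}-k)_+,\qquad\Psi^*(c)\geq\tfrac12y_k^2,\qquad\Psi^*(c_0)=0.
\]
On $\Sigma_T$ we have $(\mu-\mu_\ext)y_k\geq0$. In $\Omega_T$ we have $J\cdot\nabla y_k\geq C^{-1}\abs{\nabla y_k}^2-C\abs{\rmD^2\chi}^21_{\{c>k\}}$. With $\beta:=1-\frac2p$ and $A(k):=\int_0^T\abs{\{c(t)>k\}}^\beta\dt$, H\"older's inequality gives
\[
\norm{y_k}^2_{L^\infty(0,T;L^2)}+\norm{\nabla y_k}^2_{L^2(\Omega_T)}\leq CN^2A(k).
\]
Since $p>d$, $H^1$ embeds into $L^{q_1}$ for some $q_1>2/\beta$. By interpolation, the left-hand side controls $\norm{y_k}^2_{L^n(0,T;L^{n/\beta})}$ for some $n>2$. Thus
\[
A(k')\leq\Big(\frac{CN}{k'-k}\Big)^nA(k)^{n/2}\qquad\text{for }k_0\leq k<k'<2c_\eq.
\]
Since $n/2>1$ and $A\leq T\abs\Omega^\beta$, iteration over the levels $k_0+C_1N(1-2^{-i})$ gives $A(k_0+C_1N)=0$ for a suitable $C_1$. These levels lie below $2c_\eq$ if $N_0$ is small. This proves the upper bound.

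The lower bound follows in the same way for $\frac12c_\eq<k\leq c_\eq-C_0N$. We use the same $\Psi$ on $[\frac12c_\eq-k,0]$, so that $y=-(k-\max\{c,\frac12c_\eq\})_+$.
\end{proof}

\section{Limit passage to linearized poro-visco-elasticity}\label{Sec:Limit}

Let $\mathsf N:=\{\abs{F-I}\leq\theta\}$. We fix $\theta\in(0,c_\eq/2)$ so small that $\mathsf N\subset\GL^+(d)$, that $\abs{\pl_c\Phi}<1$ on $\mathsf N\times[c_\eq-2\theta,c_\eq+2\theta]$, and that
\begin{equation}\label{Korn}
\int_\Omega\A(F,c)\nabla\phi:\nabla\phi\dx\geq C^{-1}\norm\phi_V^2
\end{equation}
for all $\phi\in V$ and all fields $F\in\mathsf N$, $c\geq0$. The last is possible by \ref{A4} and Korn's inequality. The states with $F\in\mathsf N$ and $\abs{\pl_c\Phi}\leq1$ lie in a compact convex set $\mathsf K=\mathsf N\times[c_-,c_+]$ with $c_->0$.

Let $\omega(s)$ be the supremum of $\abs{\rmD^2\Phi-\Q}+\abs{\calM-\M}+\abs{\A-\D}$ over the points of $\mathsf K$ within distance $s$ of $(I,c_\eq)$. Put
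\[
\omega_\eps:=\eps+\sup_{s\geq\eps}\eps\,\omega(s)/s,\qquad\text{so that}\qquad\omega(\eps s)\leq\omega_\eps(1+s)\quad\text{for }s\geq0.
\]
Then $\omega_\eps\leq\eps+\omega(\sqrt\eps)+C\sqrt\eps\to0$, and $\omega_\eps\leq C\eps$ under \ref{L4}. If $z$ and $z'$ are rescaled states in $\mathsf K$, then
\begin{equation}\label{Taylor}
\abs{\rmD\Phi_\eps(z)-\rmD\Phi_\eps(z')-\Q(z-z')}\leq\omega_\eps(1+\abs z+\abs{z'})\abs{z-z'}.
\end{equation}
By \ref{A1} and H\"older's inequality,
\begin{equation}\label{HyperBound}
\abs{\ip{\rmD\calH_\eps(u),\phi}}\leq C\delta^{1/p}\,\calH_\eps(u)^{1-1/p}\,\norm{\rmD^2\phi}_{L^p}.
\end{equation}
At each time we split $\Omega$ into $\calG:=\{\abs{\mu_\eps}<1/\eps\}$ and $\calB:=\Omega\setminus\calG$.

\subsection{A priori estimates}

\begin{Lemma}\label{Lem:Apriori}
Assume \ref{L1}--\ref{L3}. For small $\eps$, every weak solution satisfies:
\begin{enumerate}[label=(\roman*)]
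\item $\norm{\chi_\eps-\id}_{L^\infty(0,T;W^{2,p})}\leq C\eps^{2/p}$, and in particular $\nabla\chi_\eps\in\mathsf N$;
\item $\norm{u_\eps}_V^2+\calH_\eps(u_\eps)+\int_\calG\rho_\eps^2\dx+\eps^{-2}\int_\calB(1+c_\eps^{2+r})\dx\leq C$ for all $t$;
\item $\int_0^T\big(\norm{\dot u_\eps}_V^2+\norm{\bar\mu_\eps}^2_{H^1}+\int_\Omega j_\eps\cdot\nabla\mu_\eps\dx+\int_{\pl\Omega}\kappa\mu_\eps^2\dS\big)\dt\leq C$;
\item $\int_0^T\int_\calB c_\eps^m\dx\dt\leq C\eps^2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We have $\eps\norm u_{W^{2,p}}\leq C\eps\norm u_V+C\eps^{2/p}\calH_\eps(u)^{1/p}$. By \ref{L3}, $\nabla\chi_\eps(0)$ therefore lies in the interior of $\mathsf N$. Let $[0,T_\eps]$ be the maximal interval on which $\nabla\chi_\eps\in\mathsf N$.

Let $W:=\calE_\eps(u_\eps,\rho_\eps)+\Lambda\norm{\nabla u_\eps}^2$, with $\Lambda$ from Lemma \ref{Lem:App2}. On $[0,T_\eps]$, that lemma shows that $W$ controls the left-hand side of (ii). Theorem \ref{Th:EDB}, \eqref{Korn} and Young's inequality give
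\[
\dot W+C^{-1}\norm{\dot u_\eps}_V^2+\int_\Omega j_\eps\cdot\nabla\mu_\eps\dx+\frac12\int_{\pl\Omega}\kappa\mu_\eps^2\dS\leq C\big(W+\norm{\ell_*}_{V^*}^2+1\big).
\]
Gr\"onwall's lemma yields the bounds (i)--(iii) on $[0,T_\eps]$. For the term with $\bar\mu_\eps$, we use that $\calM_\eps\geq C^{-1}I$ and $\abs{\mu_\eps}\leq C\abs{z_\eps}$ on $\calG$, and that $\abs\calB\leq C\eps^2$. By (i) and continuity, $T_\eps=T$ for small $\eps$.

For (iv), note that $\rmD\hat c=(-\pl^2_{Fc}\Phi,1)/\pl^2_{cc}\Phi$. Since $\alpha\leq1+r$, this gives $\abs{\rmD\log\hat c}\leq C$ on $\mathsf N\times[0,\infty)$. Put $\gamma(\nu):=\hat c(I,\nu)^{m/2}$. Where $\mu_\eps\geq0$, it follows that
\[
C^{-1}c_\eps^{m/2}\leq\gamma(\eps\mu_\eps)\leq Cc_\eps^{m/2},\qquad0\leq\gamma'(\eps\mu_\eps)\leq Cc_\eps^{m/2}.
\]
By (iii), the function $y_k:=(\gamma(\mathsf T_k(\eps\mu_\eps))-\gamma(1))_+$ thus satisfies $\norm{\nabla y_k}_{L^2(\Omega_T)}\leq C\eps$, uniformly in $k$. It vanishes on $\calG$, and $\abs\calG\geq\abs\Omega/2$ at all times. Poincar\'e's inequality gives $\norm{y_k}_{L^2(\Omega_T)}\leq C\eps$. Since $c_\eps^m\leq C(1+\lim_ky_k^2)$ and $\abs\calB\leq C\eps^2$, (iv) follows.
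\end{proof}

We record two consequences. At all times,
\begin{gather}
\norm{\A_\eps-\D}+\norm{(\calM_\eps-\M)1_\calG}\leq C\omega_\eps,\label{Coeff}\\
\abs{z_\eps}+\abs{S_\eps}+\abs{\bar\mu_\eps}\leq C\eps^{-1}(1+c_\eps^{2+r})\quad\text{on }\calB.\label{Bad}
\end{gather}

\subsection{Limit passage \texorpdfstring{$\eps\to0$}{eps to 0}}

\begin{proof}[Proof of Theorem \ref{Th:Limit}(i)]
Along a subsequence, $u_\eps\wto u$ in $H^1(0,T;V)$, $\bar\mu_\eps\wto\mu_*$ in $L^2(0,T;H^1)$, and $\rho_\eps1_\calG\wto\rho$ in $L^2(\Omega_T)$. Moreover, $\rho_\eps1_\calB\to0$ in $L^1$, uniformly in time.

By Lemma \ref{Lem:Apriori}, \eqref{Taylor}, \eqref{Coeff} and \eqref{Bad}, the functions
\[
(S_\eps,\bar\mu_\eps)-\Q z_\eps,\qquad(\A_\eps-\D)\nabla\dot u_\eps,\qquad j_\eps-\M\nabla\bar\mu_\eps=(\calM_\eps-\M)1_\calG\nabla\bar\mu_\eps+j_\eps1_\calB
\]
are $O(\omega_\eps)$ in $L^1(\Omega_T)$. For the last term we use $\abs{j_\eps}^2\leq Cc_\eps^m\,j_\eps\cdot\nabla\mu_\eps$ and Lemma \ref{Lem:Apriori}(iv). On the boundary $\abs{\mu_\eps-\bar\mu_\eps}\leq\eps\mu_\eps^2$, so $\kappa(\mu_\eps-\bar\mu_\eps)\to0$ in $L^1(\Sigma_T)$. The hyperstress term tends to $0$ by \eqref{HyperBound}.

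Hence $\mu_*=\K:\nabla u+\LL\rho$, and we can pass to the limit in the rescaled equations \eqref{Weak}, integrating the first in time and taking $\psi(T)=0$ in the second. By density of the test functions, the limit solves \eqref{Lin} with initial value $(u_0,\rho_0)$. By uniqueness, the whole family converges.

Time-independent Lipschitz functions $\psi$ in \eqref{Weak2} now give $\int_\Omega\rho_\eps(t)\psi\dx\to\int_\Omega\rho(t)\psi\dx$ for all $t$. By Lemma \ref{Lem:Apriori}(ii), $\rho_\eps(t)$ is bounded in $L^q$ and differs from an $L^2$-bounded family by $o(1)$ in $L^1$. It therefore converges weakly in $L^q$.
\end{proof}

\subsection{Relative energy and strong convergence}

Fix any $v\in W^{1,\infty}(0,T;W_0^{2,p})$ and $\nu\in W^{1,\infty}(\Omega_T)$. Put $\varrho:=(\nu-\K:\nabla v)/\LL$ and $z:=(\nabla v,\varrho)$, and define $S$ by $\Q z=(S,\nu)$. The residuals $\mfr_1\in L^2(0,T;V^*)$ and $\mfr_2\in L^2(0,T;(H^1)^*)$ are the left-hand sides of \eqref{Lin} with $(v,\varrho,\nu)$ in place of $(u,\rho,\mu_*)$. Constants depending on $(v,\nu)$ are written $C_v$.

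We adjust the concentration so that its nonlinear chemical potential is exactly $\nu$:
\[
\wt\varrho:=\eps^{-1}\big(\hat c(I+\eps\nabla v,\eps\nu)-c_\eq\big),\qquad\wt z:=(\nabla v,\wt\varrho),\qquad\rmD\Phi_\eps(\wt z)=:(\wt S,\nu).
\]
Since $\hat c\in C^1$, we have $\abs{\wt z}+\abs{\pl_t\wt z}\leq C_v$. Thus $(\wt S,\nu)-\Q\wt z$ and its time derivative are bounded by $C_v\omega_\eps$. The last component of this difference is $\LL(\varrho-\wt\varrho)$, and so
\begin{equation}\label{Corr}
\abs{\wt\varrho-\varrho}+\abs{\wt S-S}+\abs{\pl_t(\wt S-S)}\leq C_v\omega_\eps.
\end{equation}
With $w:=u_\eps-v$, the relative energy is
\[
\calW:=\calE_\eps(u_\eps,\rho_\eps)-\int_\Omega\Phi_\eps(\wt z)+\rmD\Phi_\eps(\wt z)\cdot(z_\eps-\wt z)\dx+\Lambda\norm{\nabla w}^2.
\]

\begin{Lemma}[Stability]\label{Lem:Rel}
Assume \ref{L1}--\ref{L3}. For $\eps\leq\eps_0(v,\nu)$, and with $C$ independent of $(v,\nu)$,
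\[
\Err_\eps(v,\varrho)^2\leq C\Big(\calW(0)+\int_0^T\norm{\mfr_1}_{V^*}^2+\norm{\mfr_2}_{(H^1)^*}^2\dt\Big)+C_v(\omega_\eps^2+\delta).
\]
The same bound holds for $\norm{\sqrt\kappa(\mu_\eps-\nu)}^2_{L^2(\Sigma_T)}$. If $c_\eps$ is uniformly bounded, $L^q$ and $L^1$ can be replaced by $L^2$ in $\Err_\eps$.
\end{Lemma}

\begin{proof}
Put $\lambda:=\bar\mu_\eps-\nu$. For small $\eps$, we have $\abs\lambda\leq C\abs{z_\eps-\wt z}$ on $\calG$ and $\abs\lambda\leq2/\eps$ on $\calB$. Lemma \ref{Lem:App2} therefore gives
\begin{equation}\label{Coerc}
\norm w_V^2+\norm\lambda^2+\calH_\eps(u_\eps)+\int_\calG\abs{z_\eps-\wt z}^2\dx+\frac1{\eps^2}\int_\calB(1+c_\eps^{2+r})\dx\leq C\calW.
\end{equation}

\emph{Step 1.} By Theorem \ref{Th:EDB} and \eqref{Weak2} with $\psi=\nu$, the function $\calW$ is absolutely continuous, and
\begin{multline*}
\dot\calW=\frac{\mathrm d}{\mathrm dt}\calE_\eps(u_\eps,\rho_\eps)+\int_\Omega j_\eps\cdot\nabla\nu-\wt S:\nabla\dot u_\eps+2\Lambda\nabla w:\nabla\dot w\dx\\
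+\int_{\pl\Omega}\kappa(\mu_\eps-\mu_e)\nu\dS-\int_\Omega\pl_t(\wt S,\nu)\cdot(z_\eps-\wt z)\dx.
\end{multline*}
By \eqref{Corr} and the symmetry of $\Q$, the last integral equals $\int_\Omega\dot z\cdot\Q(z_\eps-\wt z)\dx$ up to an error $C_v\omega_\eps\norm{\nabla w}$. Next we use \eqref{Taylor} and Lemma \ref{Lem:Apriori}(ii) on $\calG$, and \eqref{Bad} on $\calB$. With \eqref{Coerc}, this gives
\[
\norm{(S_\eps-\wt S,\lambda)-\Q(z_\eps-\wt z)}_{L^1}\leq C_v(\omega_\eps\calW^{1/2}+\eps\calW).
\]
Inserting the energy balance, we find for small $\eps$ that
\[
\dot\calW\leq I_1+I_2+2\Lambda\norm{\nabla w}\norm{\nabla\dot w}+\calW+C_v\omega_\eps^2,
\]
where
\begin{align*}
I_1&:=\ip{\ell_*,\dot u_\eps}-\int_\Omega\A_\eps\nabla\dot u_\eps:\nabla\dot u_\eps+\wt S:\nabla\dot w+S_\eps:\nabla\dot v\dx,\\
I_2&:=-\int_\Omega j_\eps\cdot(\nabla\mu_\eps-\nabla\nu)+\dot\varrho\lambda\dx-\int_{\pl\Omega}\kappa(\mu_\eps-\mu_e)(\mu_\eps-\nu)\dS.
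\end{align*}

\emph{Step 2: mechanical terms.} We test \eqref{Weak1} with $\dot v$ and evaluate $\mfr_1$ at $\dot w$. This gives
\[
I_1=\int_\Omega\big({-\A_\eps}\nabla\dot w+(\D-\A_\eps)\nabla\dot v+S-\wt S\big):\nabla\dot w\dx-\ip{\mfr_1,\dot w}+\ip{\rmD\calH_\eps(u_\eps),\dot v}.
\]
By \eqref{Korn}, \eqref{HyperBound}, \eqref{Coeff}, \eqref{Corr} and Young's inequality,
\[
I_1\leq-C^{-1}\norm{\dot w}_V^2+C\norm{\mfr_1}^2_{V^*}+\calH_\eps(u_\eps)+C_v(\omega_\eps^2+\delta).
\]

\emph{Step 3: diffusive terms.} We evaluate $\mfr_2$ at $\lambda\in H^1$. Since $\nabla\lambda=\nabla\mu_\eps-\nabla\nu$ on $\calG$ and $\nabla\lambda=-\nabla\nu$ on $\calB$,
\begin{align*}
I_2={}&-\int_\calG\big(\calM_\eps\nabla\lambda+(\calM_\eps-\M)\nabla\nu\big)\cdot\nabla\lambda\dx-\int_\calB j_\eps\cdot(\nabla\mu_\eps-\nabla\nu)+\M\nabla\lambda\cdot\nabla\lambda\dx\\
&-\int_{\pl\Omega}\kappa\big((\mu_\eps-\nu)^2+(\nu-\mu_e)(\mu_\eps-\bar\mu_\eps)\big)\dS-\ip{\mfr_2,\lambda}.
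\end{align*}
On $\calG$ we use \eqref{Coeff}. On $\calB$ we use $j_\eps\cdot\nabla\nu\leq\frac12j_\eps\cdot\nabla\mu_\eps+C_vc_\eps^m$. On $\pl\Omega$ we have $\abs{\mu_\eps-\bar\mu_\eps}\leq2\eps(\mu_\eps-\nu)^2$ as soon as $\abs\nu\leq1/(2\eps)$, so the second boundary term is absorbed by the first. Together with Steps 1 and 2 and \eqref{Coerc}, this yields
\begin{multline*}
\dot\calW+C^{-1}\Big(\norm{\dot w}_V^2+\norm\lambda_{H^1}^2+\int_\calB j_\eps\cdot\nabla\mu_\eps\dx+\int_{\pl\Omega}\kappa(\mu_\eps-\nu)^2\dS\Big)\\
\leq C\big(\calW+\norm{\mfr_1}_{V^*}^2+\norm{\mfr_2}^2_{(H^1)^*}\big)+C_v\Big(\omega_\eps^2+\delta+\int_\calB c_\eps^m\dx\Big).
\end{multline*}
By Gr\"onwall's lemma and Lemma \ref{Lem:Apriori}(iv), both $\sup_t\calW$ and the time integral of the bracket on the left obey the asserted bound.

\emph{Step 4.} It remains to estimate the concentration and the flux. By \eqref{Coerc} and Lemma \ref{Lem:Apriori}(ii),
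\[
\int_\calB\abs{\rho_\eps-\wt\varrho}^q\dx\leq C\eps^{-q}\int_\calB(1+c_\eps^{2+r})\dx\leq C\min\{\calW,1\}\leq C\calW^{q/2}.
\]
Hence $\norm{\rho_\eps-\varrho}_{L^q}\leq C\calW^{1/2}+C_v\omega_\eps$. For the flux we use
\[
j_\eps-\M\nabla\nu=1_\calG\big(\calM_\eps\nabla\lambda+(\calM_\eps-\M)\nabla\nu\big)+1_\calB(\M\nabla\lambda+j_\eps),
\]
together with \eqref{Coeff} and $\norm{j_\eps1_\calB}_{L^1(\Omega_T)}\leq C\eps$. If $c_\eps$ is bounded, then $\abs{\rho_\eps-\wt\varrho}\leq C/\eps$ and $\abs{j_\eps}^2\leq Cj_\eps\cdot\nabla\mu_\eps$, which gives the $L^2$-estimates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Limit}(ii)--(iv)]
Both $\wt z(0)\to z(0)$ and $\rmD\Phi_\eps(\wt z(0))\to\Q z(0)$ hold uniformly. The hypothesis of (ii) therefore implies
\[
\calW(0)\to\frac12\int_\Omega\Q(z_0-z(0))\cdot(z_0-z(0))\dx+\Lambda\norm{\nabla u_0-\nabla v(0)}^2.
\]
Since $\dot\mu_*=\K:\nabla\dot u+\LL\dot\rho\in L^2(0,T;(H^1)^*)$, there are comparison pairs with
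\[
v\to u\ \text{ in }H^1(0,T;V),\qquad\nu\to\mu_*\ \text{ in }L^2(0,T;H^1)\cap H^1(0,T;(H^1)^*)\subset C([0,T];L^2).
\]
Along them, the residuals and the above limit tend to $0$. In Lemma \ref{Lem:Rel} we let first $\eps\to0$ and then $(v,\nu)\to(u,\mu_*)$. The triangle inequality gives (ii).

If $c_\eps$ is bounded, then $\rho_\eps(t)$ and $j_\eps$ are bounded in $L^2$ and $L^2(\Omega_T)$, and the $L^2$-version of Lemma \ref{Lem:Rel} applies. Moreover, $\kappa\mu_\eps\to\kappa\mu_*$ in $L^2(\Sigma_T)$, weakly in (i) and strongly in (ii). With \eqref{Weak2}, this proves (iii). Part (iv) follows from Theorem \ref{Th:Bounds} and Lemma \ref{Lem:Apriori}(i).
\end{proof}

\subsection{Existence for all \texorpdfstring{$m>0$}{m>0}}

We use the following special case of \cite[Thm.~2.7]{vOL}, as stated in \cite[Thm.~2.4]{vO} (Case IIa with $m=1$, $r=4$, $\alpha=0$).

\emph{Let \ref{A1}--\ref{A5} hold with $m=1$ and $r=4$. Let $\pl^2_{Fc}\Phi$ be bounded, locally uniformly in $F$, and let $\Phi\geq C^{-1}(\abs F+(\det F)^{-pd/(p-d)})-C$. Suppose that $\kappa\not\equiv0$, $c_0\in L^\infty$, $\inf\det\nabla\chi_0>0$, and that $f$, $g$ are Lipschitz in time with values in $L^2$. Then a weak solution exists.}

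The exponent condition $m+\alpha\leq(2+r)(\frac1s-\frac1p)$ imposed there is satisfied, because $s<2$ and $p\geq3$.

\begin{proof}[Proof of the existence statement in Theorem \ref{Th:Limit}]
We modify the material away from equilibrium. Choose smooth cut-off functions with values in $[0,1]$ as follows. The function $\eta_1$ is supported in $\mathsf N$ and equals $1$ near $I$. The functions $\eta_2,\eta_3\in C_c^\infty(0,\infty)$ satisfy $\eta_3=1$ near $c_\eq$ and $\eta_2=1$ near $\operatorname{supp}\eta_3$. Let $U:=\sqrt{F^\top F}$, and let $\gamma''=(1-\eta_3)(c^{-1}+c^4)$ with $\gamma(c_\eq)=\gamma'(c_\eq)=0$. Define
\begin{align*}
\wt\Phi(F,c)&:=\eta_2(c)\,\Phi\big(I+\eta_1(U)(U-I),c\big)+K\gamma(c)+(1-\eta_1(U))\big(\abs F^2+(\det F)^{-\frac{pd}{p-d}}\big),\\
\wt\calM(F,c)&:=\eta_3(c)\calM(F,c)+(1-\eta_3(c))\,cI.
\end{align*}
For large $K$, these satisfy the hypotheses of the quoted result. They agree with $\Phi$ and $\calM$ near $(I,c_\eq)$.

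If $\kappa\not\equiv0$, the modified problem thus has weak solutions. Lemma \ref{Lem:Apriori}(i) and Theorem \ref{Th:Bounds}, applied to the modified material, show that $(\nabla\chi_\eps,c_\eps)\to(I,c_\eq)$ uniformly. For small $\eps$, these solutions therefore solve the original problem.

If $\kappa\equiv0$, fix a small $\eps$ and take solutions $(\chi_n,c_n)$ for $\kappa=1/n$. All bounds above are uniform in $n$. Thus $\chi_n$ is bounded in $L^\infty(0,T;W^{2,p})\cap H^1(0,T;H^1)$. The functions $c_n$ stay near $c_\eq$ and are bounded in $L^2(0,T;H^1)\cap H^1(0,T;(H^1)^*)$. By the Aubin--Lions lemma, a subsequence satisfies $\nabla\chi_n\to\nabla\chi$ uniformly and $c_n\to c$ a.e. Testing \eqref{Weak1} with $\chi_n-\chi$ gives
\[
\int_{\Omega_T}\mfh(\rmD^2\chi_n)\tdots\rmD^2(\chi_n-\chi)\dx\dt\to0,
\]
so $\mfh(\rmD^2\chi_n)\wto\mfh(\rmD^2\chi)$ by Minty's argument. The remaining terms are affine in the weakly convergent quantities, with bounded coefficients converging a.e. Hence $(\chi,c)$ is a weak solution.
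\end{proof}

\section{Optimal convergence rates}\label{Sec:Rates}

Write $\calH_\eps(u)=\delta\int_\Omega H_\eps(\rmD^2u)\dx$, where $H_\eps(G):=\eps^{-p}\scrH(\eps G)$. The functions $H_\eps$ satisfy \ref{A1} with constants independent of $\eps$.

\subsection{Upper bounds}

The next lemma limits the hyperstress energy that can be released by a perturbation which is small in $H^1$. It needs no differentiability of $\mfh$.

\begin{Lemma}\label{Lem:Hyper}
Let $u\in W^{4,p}$, $w\in W^{2,p}$ and $0<h\leq1$. Then
\[
\calH_\eps(u+w)\geq\calH_\eps(u)-C\delta\big(h+h^{-1/2}\norm{\nabla w}\big),
\]
where $C$ depends on $u$ only through a bound for $\norm u_{W^{4,p}}$.
\end{Lemma}

\begin{proof}
Extend $G:=\rmD^2u$ to an element of $W^{2,p}(\R^d)$ supported in a fixed ball. Then $G$ and $\Xi:=\rmD H_\eps(G)$ are bounded and compactly supported. Let $\eta\geq0$ be an even mollifier of radius $h^{1/2}$, and put
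\[
\beta(x):=\int_{\R^d}\eta(x-x')\big[H_\eps(G(x))-H_\eps(G(x'))-\Xi(x')\tdots(G(x)-G(x'))\big]\dd x'.
\]
By convexity, $\beta\geq0$. Since $\eta$ is even,
\[
\int_{\R^d}\beta\dx=\int_{\R^d}\Xi\tdots(G-\eta*G)\dx\leq Ch\norm{\rmD^2G}_{L^1(\R^d)}\leq Ch.
\]
We bound $H_\eps$ from below by its tangent plane at $G(x')$ and average in $x'$. This gives
\[
H_\eps(G+\rmD^2w)\geq H_\eps(G)-\beta+(\eta*\Xi)\tdots\rmD^2w\qquad\text{in }\Omega.
\]
Multiply by $\vartheta:=\min\{1,\dist(\cdot,\pl\Omega)/h\}$ and integrate the last term by parts. Since $H_\eps\geq0$ and $\abs{\{\vartheta<1\}}\leq Ch$, we obtain
\[
\int_\Omega H_\eps(G+\rmD^2w)\dx\geq\int_\Omega H_\eps(G)\dx-Ch-\norm{\DIV(\vartheta\,\eta*\Xi)}\norm{\nabla w}.
\]
Finally, $\norm{\nabla\vartheta}\leq Ch^{-1/2}$ and $\abs{\nabla(\eta*\Xi)}\leq Ch^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Rate}]
Apply Lemma \ref{Lem:Rel} with $(v,\nu)=(u,\mu_*)$. The residuals vanish, $\omega_\eps\leq C\eps$, and $\calW(0)\leq C(\eps^2+\delta)$ by \eqref{Corr}. Since $\rho_0\in L^\infty$, Theorem \ref{Th:Limit}(iv) shows that $c_\eps$ is bounded. This proves \eqref{Rate1} with $L^2$-norms, and hence \eqref{Rate2} for $p\geq4$. From now on let $p<4$.

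\emph{Step 1.} Now $\eps^2\leq\delta$, so \eqref{Rate1} gives $\calH_\eps(u_\eps)\leq C\delta$. Thus $u_\eps$ is bounded in $L^\infty(0,T;W^{2,p})$. Theorem \ref{Th:Bounds} applies with $N\leq C\eps$, and yields $\abs{z_\eps}\leq C$. Put
\[
w:=u_\eps-u,\qquad\xi:=\rho_\eps-\rho,\qquad\lambda:=\mu_\eps-\mu_*,
\]
and let $b(\lambda,\psi):=\int_\Omega\M\nabla\lambda\cdot\nabla\psi\dx+\int_{\pl\Omega}\kappa\lambda\psi\dS$. Subtracting the equations gives, for $\phi\in W^{2,p}_0$ and $\psi\in H^1$,
\begin{gather}
\int_\Omega(\D\nabla\dot w+\C\nabla w+\K\xi+R_1):\nabla\phi\dx+\ip{\rmD\calH_\eps(u_\eps),\phi}=0,\label{Diff1}\\
\ip{\dot\xi,\psi}+b(\lambda,\psi)+\int_\Omega R_2\cdot\nabla\psi\dx=0,\qquad\lambda=\K:\nabla w+\LL\xi+R_3.\label{Diff2}
\end{gather}
Here $w(0)=0$, $\xi(0)=0$, and
\[
(R_1,R_3):=\rmD\Phi_\eps(z_\eps)-\Q z_\eps+\big((\A_\eps-\D)\nabla\dot u_\eps,0\big),\qquad R_2:=(\calM_\eps-\M)\nabla\mu_\eps.
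\]
By \ref{L4}, the bound on $z_\eps$ and Lemma \ref{Lem:Apriori}(iii), we have $\norm{R_i}_{L^2(\Omega_T)}\leq C\eps$.

\emph{Step 2.} Integrate \eqref{Diff2} over $(0,s)$, choose $\psi=\lambda(s)$, and integrate in $s$. With $\Theta(t):=\int_0^t\lambda\ds$, we get
\[
\int_0^t\!\int_\Omega\xi\lambda\dx\ds+\frac12b(\Theta(t),\Theta(t))=-\int_0^t\!\int_\Omega R_2(s)\cdot\nabla\big(\Theta(t)-\Theta(s)\big)\dx\ds.
\]
We have $\xi\lambda\geq\frac12\LL\xi^2-C(\abs{\nabla w}^2+R_3^2)$. Young's inequality and Gr\"onwall's lemma give
\begin{equation}\label{XiBound}
\int_0^t\norm\xi^2\ds\leq C\eps^2+C\int_0^t\norm{\nabla w}^2\ds.
\end{equation}

\emph{Step 3.} By convexity and Lemma \ref{Lem:Hyper} with $h=\delta^{1/2}$,
\[
\ip{\rmD\calH_\eps(u_\eps),w}\geq\calH_\eps(u_\eps)-\calH_\eps(u)\geq-C\big(\delta^{3/2}+\delta^{3/4}\norm{\nabla w}\big).
\]
Choose $\phi=w$ in \eqref{Diff1} and integrate in time. By Korn's inequality and \eqref{XiBound},
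\[
\norm{w(t)}_V^2\leq C(\eps^2+\delta^{3/2})+C\int_0^t\norm w_V^2\ds.
\]
Gr\"onwall's lemma and \eqref{XiBound} give \eqref{Rate2}.
\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of Theorem \ref{Th:Opt}]
Let $u\in C^\infty(\overline\Omega;\R^d)$ vanish on $\pl\Omega$ together with its gradient, and put $\rho:=-\K:\nabla u/\LL$. Then $(u,\rho)$ is a regular stationary solution of \eqref{Lin} with $\mu_*=0$, for the data
\[
f_*=-\DIV(\C\nabla u+\K\rho),\qquad g_*=0,\qquad\mu_e=0.
\]
We choose $u$ in each case, and write $X:=\norm{u_\eps-u}_{C([0,T];V)}$.

\underline{Case (i).} Let $\mathsf d:=\dist(\cdot,\pl\Omega)$ be smooth on $\overline\Omega\cap B_{2R}(x_0)$, where $x_0\in\pl\Omega$. Take $u:=\frac12\eta_0\mathsf d^2e_1$, where $\eta_0\in C_c^\infty(B_{2R}(x_0))$ equals $1$ on $B_R(x_0)$.

\emph{Step 1: a boundary layer that releases energy.} For $L\geq2$, define $\varphi\in C^{1,1}([0,\infty))$ by
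\[
\varphi''=-1\text{ on }(0,1),\qquad\varphi''=\frac1{L^2-1}\text{ on }(1,L),\qquad\varphi=0\text{ on }[L,\infty).
\]
Then $\varphi(0)=\int_0^Ls\varphi''(s)\ds=0$. Let $\eta\in C_c^\infty(B_R(x_0);[0,1])$ with $\eta(x_0)=1$, and put
\[
h:=\delta^{1/2},\qquad\phi_h:=h^2\varphi(\mathsf d/h)\,\eta\,e_1\in W_0^{2,p}.
\]
We have $\norm{\nabla\phi_h}\leq Ch^{3/2}$. Let $G_1:=e_1\otimes\nabla\mathsf d\otimes\nabla\mathsf d$, which has norm $1$. On the support of $\phi_h$,
\[
\rmD^2u=G_1+O(h),\qquad\rmD^2(u+\phi_h)=\big(1+\eta\varphi''(\mathsf d/h)\big)G_1+O(h).
\]
By convexity and \ref{A1}, there are $C_1,C_2>0$, independent of $\eps$ and $L$, such that for $0\leq s\leq1$
\[
H_\eps((1-s)G_1)\leq(1-s)H_\eps(G_1)\leq H_\eps(G_1)-C_1s,\qquad H_\eps((1+s)G_1)\leq H_\eps(G_1)+C_2s.
\]
The coarea formula gives
\[
\calH_\eps(u+\phi_h)-\calH_\eps(u)\leq\delta h\Big({-C_1}+\frac{C_2}{L+1}\Big)\int_{\pl\Omega}\eta\dS+C_L\delta h^2.
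\]
We fix $L$ large. For small $\eps$, the right-hand side is then at most $-C^{-1}\delta h=-C^{-1}\delta^{3/2}$.

\emph{Step 2.} By Theorem \ref{Th:Rate}, $X\to0$. Lemma \ref{Lem:Hyper} with width $X^{2/3}$ gives $\calH_\eps(u_\eps)\geq\calH_\eps(u)-C\delta X^{2/3}$. By convexity and Step 1,
\[
\ip{\rmD\calH_\eps(u_\eps),w-\phi_h}\geq\calH_\eps(u_\eps)-\calH_\eps(u+\phi_h)\geq C^{-1}\delta^{3/2}-C\delta X^{2/3}.
\]
Test \eqref{Diff1} with $w-\phi_h$ and integrate over $(0,T)$. The term with $\D$ is a total time derivative, and $\xi$ is controlled by \eqref{XiBound}. We obtain
\[
\delta^{3/2}\leq C\delta X^{2/3}+C(X+\eps)(X+\delta^{3/4}).
\]
Since $p<\frac{10}3$, we have $\eps=o(\delta^{3/4})$. If $X=o(\delta^{3/4})$ along a sequence, the right-hand side would be $o(\delta^{3/2})$. Hence $X\geq C^{-1}\delta^{3/4}$ for small $\eps$.

\underline{Case (ii).} Let $u\in C_c^\infty(\Omega;\R^d)$ equal $\frac12x_1^2e_1$ on a ball $B$. On $B$ we have $z:=(\nabla u,\rho)=x_1z_1$. Suppose that $X+\norm{\rho_\eps-\rho}_{L^2(\Omega_T)}=o(\eps)$ along a sequence. The states $(\nabla\chi_\eps,c_\eps)$ lie in $\mathsf K$ by Theorem \ref{Th:Limit}(iv), so $\abs{\rmD\Phi_\eps(z_\eps)-\rmD\Phi_\eps(z)}\leq C\abs{z_\eps-z}$. Taylor's formula for $\rmD\Phi_\eps(z)$ then gives
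\[
S_\eps=\C\nabla u+\K\rho+\tfrac\eps2x_1^2\,Y+o(\eps)\qquad\text{in }L^2((0,T)\times B).
\]
Test the rescaled equation \eqref{Weak1} with $\phi\in C_c^\infty(B;\R^d)$ and integrate in time. By \eqref{Coeff} and \eqref{Rate1}, the viscous term is bounded by
\[
C\norm{u_\eps(T)-u}_V+C\eps\norm{\dot u_\eps}_{L^2(0,T;V)}=o(\eps).
\]
By \eqref{HyperBound} and \eqref{Rate1}, the hyperstress term is $O(\eps^2+\delta)$, which is $o(\eps)$ because $p>3$. Subtracting \eqref{Lin1} and dividing by $\eps$, we find $\int_Bx_1^2\,Y:\nabla\phi\dx=0$ for all such $\phi$. Thus $2x_1Ye_1=0$ on $B$, contradicting $Ye_1\neq0$.
\end{proof}

\section{Appendix}

The first lemma is a simple relative of the density results for weighted Sobolev spaces in \cite{CF}.

\begin{Lemma}\label{Lem:App1}
Let $\psi\in H^1$ take values in $[\nu_-,\nu_+]$ and satisfy \eqref{Mult}. Then there are Lipschitz functions $\psi_h$ with values in $[\nu_-,\nu_+]$ that converge to $\psi$ in $L^2$ as $h\to0$ and satisfy \eqref{Mult} with a constant independent of $h$.
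\end{Lemma}

\begin{proof}
Let $\eta_h$ be the standard mollifier. Put
\[
k_h(x,x'):=\frac{\eta_h(x-x')}{\int_\Omega\eta_h(x-x'')\dd x''},\qquad\psi_h(x):=\int_\Omega k_h(x,x')\psi(x')\dd x'.
\]
Since $\Omega$ is Lipschitz, the denominator is bounded from below. Thus $\psi_h\to\psi$ in $L^2$, and $\abs{\nabla_xk_h}\leq Ch^{-d-1}1_{\{\abs{x-x'}<h\}}$. Moreover, $\int_\Omega\nabla_xk_h\dd x'=0$. For $b\in H^1$ it follows that
\[
\abs{b(x)\nabla\psi_h(x)}\leq\frac C{h^{d+1}}\int_{\Omega\cap B_h(x)}\abs{(b\psi)(x')-(b\psi)(x)}+\norm\psi_{L^\infty}\abs{b(x')-b(x)}\dd x'.
\]
By \eqref{Mult}, $\norm{b\psi}_{H^1}\leq C\norm b_{H^1}$. We extend $b\psi$ and $b$ separately to $H^1(\R^d)$. The usual estimate for translations gives $\norm{b\nabla\psi_h}\leq C\norm b_{H^1}$.
\end{proof}

\begin{Lemma}\label{Lem:App2}
There are $\Lambda,C>0$ such that for all $Z=(F,c)\in\mathsf N\times[0,\infty)$ and $\wt Z=(\wt F,\wt c)\in\mathsf N\times[c_\eq-\theta,c_\eq+\theta]$,
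\[
\Phi(Z)-\Phi(\wt Z)-\rmD\Phi(\wt Z)\cdot(Z-\wt Z)+\Lambda\abs{F-\wt F}^2\geq\abs{F-\wt F}^2+\frac1C\begin{cases}\abs{c-\wt c}^2,&\abs{\pl_c\Phi(Z)}<1,\\1+c^{2+r},&\text{otherwise.}\end{cases}
\]
\end{Lemma}

\begin{proof}
Let $\mathsf h:=\int_{\wt c}^c(c-s)(s^{-1}+s^r)\ds$. Without the term containing $\Lambda$, the left-hand side equals
\begin{multline*}
\big[\Phi(F,c)-\Phi(F,\wt c)-\pl_c\Phi(F,\wt c)(c-\wt c)\big]+\big[\Phi(F,\wt c)-\Phi(\wt Z)-\pl_F\Phi(\wt Z):(F-\wt F)\big]\\
+\big[\pl_c\Phi(F,\wt c)-\pl_c\Phi(\wt Z)\big](c-\wt c).
\end{multline*}
By \ref{A3}, this is at least $C^{-1}\mathsf h-C\abs{F-\wt F}^2-C\abs{F-\wt F}\abs{c-\wt c}$.

The function $\mathsf h$ grows superlinearly in $c$, and $\abs{F-\wt F}\leq2\theta$. For large $c$, the mixed term is therefore absorbed by $\mathsf h$. For bounded $c$ we have $\mathsf h\geq C^{-1}\abs{c-\wt c}^2$, and the mixed term is absorbed by Young's inequality if $\Lambda$ is large. This gives the lower bound $\abs{F-\wt F}^2+C^{-1}\mathsf h$.

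If $\abs{\pl_c\Phi(Z)}<1$, then $c\leq c_+$, and so $\mathsf h\geq C^{-1}\abs{c-\wt c}^2$. Otherwise $\abs{c-\wt c}\geq\theta$ by the choice of $\theta$, and so $\mathsf h\geq C^{-1}(1+c^{2+r})$.
\end{proof}

\end{document}
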